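\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\ord}{\operatorname{ord}}

\begin{document}

\title[A short proof of the Brenner--Kaid criterion]
{A short proof of the Brenner--Kaid criterion for the weak Lefschetz property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K$ be a field of characteristic $p>0$. H. Brenner and A. Kaid used a
theorem of C. Han to find all pairs $(d,p)$ for which $K[X,Y,Z]/(X^d,Y^d,Z^d)$
has the weak Lefschetz property. We prove their theorem from scratch, by
counting dimensions and bounding the degree of one $2\times2$ Wronskian.
Even and odd $d$ are treated together.
\end{abstract}

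\maketitle

\section{Introduction}

Let $K$ be a field, $R=K[X,Y,Z]$ and $A=R/(X^d,Y^d,Z^d)$ with $d\geq1$. One
says that $A$ has the \emph{weak Lefschetz property} (WLP) if there is a linear
form $\ell$ for which each of the maps
$$\mu_m\colon A_{m-1}\stackrel{\cdot\ell}{\longrightarrow}A_m$$
has maximal rank. Over an infinite field it is equivalent to ask this of a
general linear form. Migliore, Mir\'o-Roig and Nagel
\cite[Question 7.12]{MMN} asked in which characteristics $p>0$ the property
holds. Li and Zanello \cite{LZ} answered in terms of the prime divisors of
certain determinants, and Brenner and Kaid \cite[Theorem 2.6]{BK} gave explicit
inequalities in $d$ and $p$.

The proof in \cite{BK} passes from $A$ to a syzygy bundle on $\mathbb P^2$,
quotes Han's formula \cite{Han} for the syzygy gap of
$X^{d_1},Y^{d_2},(X+Y)^{d_3}$, and evaluates that formula case by case. Monsky
\cite{Monsky} deduced Han's formula from the Mason--Stothers theorem
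\cite{Mason,Stothers}; see also Nicklasson's account
\cite[Section 4]{Nicklasson}. His argument, like the related one of Tsujie and
Uchiumi \cite{TU}, treats the gap as a function of the three exponents and
studies its local maxima. The WLP of monomial complete intersections has
recently been settled in any number of variables. Kyomuhangi, Marangone, Raicu
and Reed \cite{KMRR} use their computation of cohomology on the incidence
correspondence. LaClair \cite{LaClair} has a shorter argument, which combines
the graded Krull--Schmidt theorem with a result of those four authors on Jordan
blocks of length prime to $p$.

The purpose of this note is to give a short proof of the Brenner--Kaid theorem
that depends on none of these results. Failure of the WLP amounts to a relation
$F_1+F_2+F_3=0$ of small degree between polynomials in one variable with
prescribed $d$-fold zeros. We take any such relation, remove the common factor
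and extract as many $p$-th roots as possible. Comparing degrees then gives a
single inequality, \eqref{key} below, from which the criterion can be read off.
We need no vector bundles, determinant evaluations or Jordan decompositions, and
no information on how the syzygy gap varies with the exponents.

The ingredients have the following sources. Lemma \ref{reduction} is a standard
reduction (cf.\ \cite[Propositions 2.1 and 2.2]{MMN} and
\cite[Corollary 2.2]{BK}). Lemma \ref{wronskian} is the Wronskian proof of the
Mason--Stothers theorem (cf.\ \cite{Snyder}), and the idea of applying that
theorem to syzygies is Monsky's. Viewing a relation as a Frobenius power times a
common factor is close to Osserman's treatment \cite{Osserman} of inseparable
linear series ramified at three points. Frobenius powers are used to produce
relations of small degree in \cite{Vraciu} and \cite{LaClair}, and our proof of
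sufficiency is that construction. What we add is the direct proof of necessity
through \eqref{key}.

\section{An elementary proof of the numerical criterion for the WLP}

Throughout, $K$ has characteristic $p>0$. Maximal rank is an open condition on
$\ell$, and rescaling the variables permutes the linear forms with three nonzero
coefficients transitively. Over $\overline K$ the WLP can therefore be tested on
any one such form. Since $X+Y+Z$ is defined over $K$ and ranks are unchanged by
field extension, we may and do assume that $K$ is algebraically closed.

Fix distinct $\alpha_1,\alpha_2,\alpha_3\in K$. Let $P_m\subset K[t]$ be the
space of polynomials of degree at most $m$, with $P_m=0$ for $m<0$. A
\emph{$(d,m)$-relation} is a nonzero triple $(F_1,F_2,F_3)\in P_m^3$ such that
$$F_1+F_2+F_3=0\qquad\text{and}\qquad (t-\alpha_i)^d\mid F_i\quad(i=1,2,3).$$
Thus a $(d,m)$-relation exists exactly when the linear map
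$$\varphi_{d,m}\colon P_{m-d}^3\longrightarrow P_m,\qquad
(g_1,g_2,g_3)\longmapsto\sum_i(t-\alpha_i)^dg_i,$$
is not injective. Our first lemma expresses the WLP in these terms.

\begin{lemma}\label{reduction}
The algebra $A$ fails the WLP if and only if there is a $(d,m)$-relation with
$2m\leq3d-2$.
\end{lemma}

\begin{proof}
We test with
$\ell=(\alpha_2-\alpha_3)X+(\alpha_3-\alpha_1)Y+(\alpha_1-\alpha_2)Z$.
Multiplication $A_j\times A_{3d-3-j}\to A_{3d-3}\cong K$ is a perfect pairing,
as one sees on monomials, and it makes $\mu_{3d-2-m}$ the transpose of $\mu_m$.
So only the maps $\mu_m$ with $2m\leq3d-2$ matter. Fix such an $m$.

Substituting $t-\alpha_1,t-\alpha_2,t-\alpha_3$ for $X,Y,Z$ identifies
$(R/\ell R)_j$ with $P_j$ for all $j$. Hence $\mu_m$ and $\varphi_{d,m}$ have
isomorphic cokernels. In degrees $j\leq m<2d$ no monomial is divisible by two of
$X^d,Y^d,Z^d$, so $\dim A_j=\dim R_j-3\dim R_{j-d}$. Therefore
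$$\dim A_m-\dim A_{m-1}=\dim P_m-3\dim P_{m-d},$$
and the kernels of $\mu_m$ and $\varphi_{d,m}$ have the same dimension. The
right-hand side is nonnegative, being $\dim P_m$ for $m<d$ and $3d-2-2m$ for
$m\geq d$. So $\mu_m$ has maximal rank if and only if it is injective, that is,
if and only if $\varphi_{d,m}$ is injective.
\end{proof}

Next we bound the multiplicities of zeros in a sum of three polynomials. We
write $\ord_\alpha f$ for the order of vanishing of $f$ at $\alpha$.

\begin{lemma}\label{wronskian}
Let $F_1+F_2+F_3=0$ in $K[t]$, with $F_1,F_2$ linearly independent over $K$.
Then there are a power $q=p^n$, $n\geq0$, and nonzero polynomials
$D,f_1,f_2,f_3$ such that $F_i=Df_i^q$ for $i=1,2,3$ and
$$u_1+u_2+u_3\leq2e+1,\qquad\text{where }u_i=\ord_{\alpha_i}f_i
\text{ and }e=\max_i\deg f_i.$$
\end{lemma}

\begin{proof}
As $F_1/F_2$ is not constant, there is a largest $q=p^n$ for which it is a
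$q$-th power in $K(t)$. Write $F_1/F_2=(f_1/f_2)^q$ with coprime polynomials
$f_1,f_2$, and put $f_3=-f_1-f_2$. Then $F_i=Df_i^q$ for some polynomial $D$.
Consider
$$W=f_1'f_2-f_1f_2'=f_2'f_3-f_2f_3'=f_3'f_1-f_3f_1'.$$
If $W=0$, then for $i=1,2$ coprimality gives $f_i\mid f_i'$, so $f_i'=0$ and
$f_i$ is a $p$-th power. This contradicts the choice of $q$. Hence $W\neq0$. We
have $\deg W\leq2e-2$, because the terms of degree $2e-1$ cancel, and the three
expressions for $W$ show that $\ord_{\alpha_i}W\geq u_i-1$. Thus
$\sum_i(u_i-1)\leq2e-2$.
\end{proof}

We can now prove \cite[Theorem 2.6]{BK}.

\begin{theorem}[Brenner--Kaid]\label{main}
Let $K$ be any field of characteristic $p>0$. The algebra
$A=K[X,Y,Z]/(X^d,Y^d,Z^d)$ fails the WLP precisely when there are integers
$k\geq0$ and $n\geq1$ with
\begin{align*}
\frac{3d}{6k+2}&>p^n>\frac{3d}{6k+4}&&\text{for $d$ even,}\\
\frac{3d-1}{6k+2}&>p^n>\frac{3d+1}{6k+4}&&\text{for $d$ odd.}
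\end{align*}
\end{theorem}

\begin{proof}
Put $u=2k+1$ and $q=p^n$. After clearing denominators, the inequalities say that
the integer $q-3|d-uq|$ exceeds $0$ for $d$ even and exceeds $1$ for $d$ odd.
This integer has the parity of $d$, so in both cases the condition is
\begin{equation}\label{criterion}
3\,|d-uq|\leq q-2.
\end{equation}
In each direction we use the identity $2\max(a,0)=a+|a|$.

\smallskip

Suppose that \eqref{criterion} holds. The map
$\varphi_{u,3k+1}\colon P_k^3\to P_{3k+1}$ goes from dimension $3k+3$ to
dimension $3k+2$, so there is a $(u,3k+1)$-relation $(f_1,f_2,f_3)$. Let
$r=\max(d-uq,0)$ and $D=\prod_i(t-\alpha_i)^r$. Then $(Df_1^q,Df_2^q,Df_3^q)$ is
a $(d,m)$-relation for $m=(3k+1)q+3r$, and
$$2m=(3u-1)q+3(d-uq)+3|d-uq|=3d-q+3|d-uq|\leq3d-2.$$
By Lemma \ref{reduction} the WLP fails.

\smallskip

Conversely, suppose that the WLP fails, and let $(F_1,F_2,F_3)$ be a
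$(d,m)$-relation with $2m\leq3d-2$. At least two of the $F_i$ are nonzero. If
$F_1,F_2$ were linearly dependent, these two would be proportional, so each
would have two $d$-fold zeros, although $m<2d$. Hence Lemma \ref{wronskian}
applies, and we use its notation. From $(t-\alpha_i)^d\mid Df_i^q$ we get
$\ord_{\alpha_i}D\geq\max(d-u_iq,0)$. Therefore
$$3d-2\geq2m\geq2eq+2\deg D\geq2eq+\sum_i\bigl(d-u_iq+|d-u_iq|\bigr),$$
which rearranges to
\begin{equation}\label{key}
(2e+1-u_1-u_2-u_3)\,q+\sum_i|d-u_iq|\leq q-2.
\end{equation}
By Lemma \ref{wronskian} every term on the left is nonnegative. So $q\geq2$,
that is, $n\geq1$. The first term is a multiple of $q$ smaller than $q$, so
$u_1+u_2+u_3=2e+1$. For $i\neq j$ we have
$|u_i-u_j|\,q\leq|d-u_iq|+|d-u_jq|<q$, so the $u_i$ have a common value $u$.
This value is odd because $3u=2e+1$, and \eqref{key} becomes \eqref{criterion}.
\end{proof}

The form \eqref{criterion} also gives quick access to the case $p=2$, which was
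conjectured in \cite[Conjecture 3.9]{LZ} and proved in \cite{BK}.

\begin{corollary}
In characteristic $2$, the algebra $A$ has the WLP exactly for the exponents
$d=\lfloor(2^s+1)/3\rfloor$, $s\geq1$.
\end{corollary}

\begin{proof}
These are the $d$ for which $3d$ is within $1$ of a power of $2$. Condition
\eqref{criterion} reads $(6k+2)q+2\leq3d\leq(6k+4)q-2$. For every other $d$ it
holds with $k=0$ and the power $q$ of $2$ determined by $2q<3d<4q$. If it held
with $|3d-2^s|\leq1$, then $2^s/q$ would be a power of $2$ strictly between
$6k+2$ and $6k+4$, and there is none.
\end{proof}

\begin{remark}
The same argument computes the syzygy gap. Let $d_1,d_2,d_3$ be positive
integers, none larger than the sum of the other two. Let $m$ be the least degree
of a relation with $(t-\alpha_i)^{d_i}\mid F_i$, so that the gap is
$\delta=\sum_id_i-2m\geq0$. Then
$$\delta=\max\Bigl(0,\ \max_{q,\,u_i}\Bigl(q-\sum_i|d_i-u_iq|\Bigr)\Bigr),$$
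where $q$ runs over $1,p,p^2,\ldots$ and $u_1,u_2,u_3$ run over the nonnegative
integers with odd sum.

Indeed, if $\sum_iu_i=2e+1$, then $\sum_i\dim P_{e-u_i}\geq e+2>\dim P_e$, which
gives a relation in $P_e^3$ with exponents $u_i$. Raising it to the $q$-th power
and multiplying by $\prod_i(t-\alpha_i)^{\max(d_i-u_iq,0)}$ shows that
$\delta\geq q-\sum_i|d_i-u_iq|$. Conversely, if $\delta>0$, then $m<d_i+d_j$ for
$i\neq j$, so Lemma \ref{wronskian} applies to a relation of degree $m$. The
count leading to \eqref{key} gives
$\delta\leq(\sum_iu_i-2e)q-\sum_i|d_i-u_iq|$, and $\delta>0$ forces
$\sum_iu_i-2e=1$.

This is Han's formula \cite{Han} for integer exponents, with a maximum over $q$
in place of her choice of the largest admissible $q$.
\end{remark}

\begin{example}
Let $x,y,z$ be nonzero scalar multiples of $t-\alpha_1,t-\alpha_2,t-\alpha_3$
with $x+y+z=0$. The identity
$$x^3(y-z)+y^3(z-x)+z^3(x-y)=0$$
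is a $(3,4)$-relation. In characteristic $5$ its fifth power is a
$(15,20)$-relation, hence also a $(14,20)$-relation, and multiplying it by $xyz$
gives a $(16,23)$-relation. So the WLP fails for $d=14,15,16$. These are the
solutions of \eqref{criterion} for $u=3$ and $q=5$.
\end{example}

\begin{thebibliography}{99}

\bibitem{BK} H. Brenner and A. Kaid, \emph{A note on the weak Lefschetz property
of monomial complete intersections in positive characteristic}, Collect. Math.
\textbf{62} (2011), 85--93; arXiv:1003.0824.

\bibitem{Han} C. Han, \emph{The Hilbert--Kunz function of a diagonal
hypersurface}, Ph.D. thesis, Brandeis University, 1991.

\bibitem{KMRR} A. Kyomuhangi, E. Marangone, C. Raicu and E. Reed,
\emph{Lefschetz properties for monomial complete intersections},
arXiv:2609.09534.

\bibitem{LaClair} A. LaClair, \emph{The non-Lefschetz locus of monomial complete
intersections in positive characteristic}, arXiv:2609.26738.

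\bibitem{LZ} J. Li and F. Zanello, \emph{Monomial complete intersections, the
weak Lefschetz property and plane partitions}, Discrete Math. \textbf{310}
(2010), 3558--3570; arXiv:1002.4400.

\bibitem{Mason} R. C. Mason, \emph{Diophantine equations over function fields},
London Math. Soc. Lecture Note Ser. 96, Cambridge University Press, 1984.

\bibitem{MMN} J. Migliore, R. M. Mir\'o-Roig and U. Nagel, \emph{Monomial
ideals, almost complete intersections and the weak Lefschetz property}, Trans.
Amer. Math. Soc. \textbf{363} (2011), 229--257.

\bibitem{Monsky} P. Monsky, \emph{Mason's theorem and syzygy gaps}, J. Algebra
\textbf{303} (2006), 373--381.

\bibitem{Nicklasson} L. Nicklasson, \emph{The strong Lefschetz property of
monomial complete intersections in two variables}, Collect. Math. \textbf{69}
(2018), 359--375; arXiv:1703.07970.

\bibitem{Osserman} B. Osserman, \emph{Linear series and the existence of
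branched covers}, Compos. Math. \textbf{144} (2008), 89--106;
arXiv:math/0507096.

\bibitem{Snyder} N. Snyder, \emph{An alternate proof of Mason's theorem}, Elem.
Math. \textbf{55} (2000), 93--94.

\bibitem{Stothers} W. W. Stothers, \emph{Polynomial identities and Hauptmoduln},
Quart. J. Math. Oxford Ser. (2) \textbf{32} (1981), 349--370.

\bibitem{TU} S. Tsujie and R. Uchiumi, \emph{Exponents of $2$-multiarrangements
of three lines over fields of positive characteristic}, arXiv:2506.07070.

\bibitem{Vraciu} A. Vraciu, \emph{On the degrees of relations on
$x_1^{d_1},\ldots,x_n^{d_n},(x_1+\cdots+x_n)^{d_{n+1}}$ in positive
characteristic}, J. Algebra \textbf{423} (2015), 916--949; arXiv:1510.00676.

\end{thebibliography}

\end{document}
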